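\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vsS}{\mathbb{S}}
\newcommand{\vE}{\mathcal{E}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vi}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
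\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\title{The optimal threshold for the compactness of the support of solitary waves of the complex saturated Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'egout and D\'iaz proved that the solutions of $-\Delta u+a\,u/|u|+b\,u=F$ have compact support when the complex coefficients $(a,b)$ satisfy a coercivity condition and $|F|$ is below an unspecified small constant at infinity. We show that the optimal constant is the distance $d(a)$ from $a$ to $(-\infty,0]$, for all $(a,b)\in\C^2$ and in every dimension $N$. When $d(a)>0$, compactness fails at the endpoint. For $\Re(a)\ge0$ we also determine how fast $|F|$ may approach $d(a)$ when $F\in H^{-1}(\R^N)$. With $\nu=\frac{N+2}{N+1}$, the critical size of $d(a)-|F(x)|$ is $\exp(-|x|^\nu)$ if $\Re(a)>0$. If $\Re(a)=0$, it is $|x|^{-4}$, $|x|^{-2\nu}$ or a constant, according to the sign of $\Im(a)\Im(b)$. As consequences, we obtain the exact range of uniqueness under the coercivity condition, and the optimal threshold for a Schr\"odinger-Poisson system.
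\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 35J10 (35Q55, 35R35, 35A02)}}
{\let\thefootnote\relax\footnotetext{Keywords: saturated Schr\"odinger equation, compact support, optimal constant, energy method, non-uniqueness}}

\tableofcontents

\section{Introduction}

This paper concerns the support of the complex-valued solutions of
\begin{gather}
\label{nls}
\begin{cases}
-\Delta u+a\,U+b\,u+\phi\,u=F \ \text{ in } \Omega,\qquad u_{|\partial\Omega}=0,\medskip\\
|U|\le1 \ \text{ in } \Omega,\qquad U=\dfrac u{|u|} \ \text{ where } u\neq0.
\end{cases}
\end{gather}
Here $\Omega\subseteq\R^N$ is open, $(a,b)\in\C^2$ and $\phi$ is a potential. The equation governs the profiles of the solitary waves of a Schr\"odinger equation with a saturated nonlinearity and a time-periodic source. Outside the support of $u$ it reduces to $F=aU$. A solution can therefore vanish on an open set where $F$ does not, but only if $|F|\le|a|$ there. We ask which bound on $F$ at infinity forces it to vanish.

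For real-valued problems, this question goes back to Brezis~\cite{Br} and to B\'enilan, Brezis and Crandall~\cite{BBC}. Their comparison arguments reach the natural threshold, given by the jump of the nonlinearity at the origin. For complex coefficients, comparison is replaced by the local energy methods of D\'iaz and V\'eron~\cite{DV} and Antontsev, D\'iaz and Shmarev~\cite{ADS}, which were adapted to sublinear Schr\"odinger equations in~\cite{BD12}.

The closest work, and our starting point, is that of B\'egout and D\'iaz~\cite{BD}. They assume that $\phi\ge0$ and that
\begin{gather}
\label{ab}
\text{the segment } [a,b] \text{ of the complex plane does not meet } (-\infty,0].
\end{gather}
They prove in \cite[Theorem~5.1]{BD} that, for some unspecified constant $M$ depending on $a$ and $b$, all solutions on $\R^N$ have compact support whenever $F\in H^{-1}(\R^N)$ and $|F|\le\frac1M$ outside a compact set. Their later work on self-similar solutions~\cite{BDss} admits complex potentials and keeps a smallness condition of the same kind. An explicit threshold appears in~\cite{BD24} for a different property, the extinction in finite time for the damped evolution equation.

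We prove that the optimal value of $\frac1M$ is
\begin{gather}
\label{d}
d(a)=\dist\big(a,(-\infty,0]\big)=
\begin{cases}
|a|,&\text{if } \Re(a)\ge0,\\
|\Im(a)|,&\text{if } \Re(a)<0.
\end{cases}
\end{gather}
Any bound $|F|\le\ell<d(a)$ at infinity gives a compact support, with no condition on $b$ and no sign condition on $\phi$. The pointwise bound $|F|<d(a)$ does not (Theorem~\ref{thmmain}). In particular, when $\Re(a)<0$, the threshold is strictly smaller than the value $|a|$ suggested by the real case.

We then study the critical case, in which $|F(x)|$ may approach $d(a)$ as $|x|\to\infty$. We find the critical rate for every $a\neq0$ with $\Re(a)\ge0$ and every $b\in\C$ (Theorem~\ref{thmrate}). For $\Re(a)<0$ we only obtain bounds on this rate, which agree in some low-dimensional cases (Proposition~\ref{proprate}). The main new ingredient is a Poincar\'e inequality on thin shells. It expresses that a source $F\in H^{-1}(\R^N)$ can nearly balance the term $aU$ far from the origin only if $u$ oscillates quickly or is concentrated on a thin set. The examples which show optimality are waves travelling along a shrinking tube.

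For the solitary waves of \cite[Theorem~1.1]{BD}, Theorem~\ref{thmrate} takes the following form. Throughout the paper,
\begin{gather*}
\nu=\frac{N+2}{N+1}.
\end{gather*}

\begin{thm}
\label{thmA}
Let $\lambda\in\{1,\vi,-\vi\}$, $\mu>0$ and $F\in H^{-1}(\R^N)$. Let $u$ be the unique solution of $-\Delta u+\lambda U+\mu u=-F$ in $\R^N$, so that $\psi(t,x)=u(x)e^{\vi\mu t}$ is a solitary wave of
\begin{gather*}
\vi\frac{\partial\psi}{\partial t}+\Delta\psi=\lambda\frac\psi{|\psi|}+F(x)e^{\vi\mu t}.
\end{gather*}
Then $\supp\psi(t)$ is compact as soon as, for some $\gamma>0$ and outside some ball,
\begin{gather*}
|F(x)|\le
\begin{cases}
1-\exp(-\gamma|x|^\nu),&\text{if } \lambda=1,\\
1-\gamma|x|^{-2\nu},&\text{if } \lambda=\pm\vi.
\end{cases}
\end{gather*}
In both cases, the statement becomes false if $\nu$ is replaced by any larger number.
\end{thm}

Section~\ref{secsol} fixes the notion of solution and Section~\ref{secgeo} explains the meaning of $d(a)$. Two local results are stated in Section~\ref{secine} and the main theorems in Section~\ref{seccom}. The proofs occupy Sections~\ref{secpine}--\ref{secpopt}, and Section~\ref{secSP} treats the Schr\"odinger-Poisson system.

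Functions are complex-valued unless stated otherwise. Function spaces are regarded as real vector spaces, with the pairing $\Re\int f\ovl v$, and functions on $\Omega$ are extended by $0$. We write $B(x_0,\rho)$ for an open ball, $\vsS(x_0,\rho)$ for its boundary, and $B_\rho$, $\vsS_\rho$ when $x_0=0$. We set
\begin{gather*}
\A=\C\setminus(-\infty,0],\qquad \vE(u,G)=\int_G\big(|\nabla u|^2+|u|\big)\d x.
\end{gather*}
The phrase ``$|F|\le\ell$ in $G$'', with $G$ open, means that the restriction of the distribution $F$ to $G\cap\Omega$ is a function satisfying this bound almost everywhere. The letters $c$ and $C$ stand for positive constants whose values may vary.

\section{Solutions, existence and uniqueness}
\label{secsol}

We always assume that
\begin{gather}
\label{phi}
\phi=\phi_0+\phi_1,\qquad \phi_0\ge0 \text{ measurable},\qquad \phi_1\in L^\infty(\Omega)+L^{p_0}(\Omega),
\end{gather}
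where $\max\{1,\frac N2\}<p_0<\infty$ and $\phi_1$ is complex-valued. We use the notion of solution of \cite[Definition~2.1]{BD}.

\begin{defi}
Let $F\in H^{-1}(\Omega)+L^\infty(\Omega)$. A \emph{solution} of \eqref{nls} is a function $u\in H^1_0(\Omega)\cap L^1(\Omega)$ with $\phi u\in L^2(\Omega)$ such that, for some measurable $U$ satisfying the second line of \eqref{nls} almost everywhere,
\begin{gather*}
\Re\int_\Omega\big(\nabla u\cdot\ovl{\nabla v}+(aU+bu+\phi u)\ovl v\big)\d x=\langle F,v\rangle
\quad\text{for all } v\in H^1_0(\Omega)\cap L^1(\Omega).
\end{gather*}
\end{defi}

The potentials in the compactness theorems of~\cite{BD} form a subclass of \eqref{phi}, for which $\phi u\in L^2(\Omega)$ is automatic:
\begin{gather}
\label{phip}
0\le\phi\in L^\infty(\Omega)+L^{p_\phi}(\Omega),
\end{gather}
with $p_\phi=2$ if $N=1$, $p_\phi>2$ if $N=2$, and $p_\phi=N$ if $N\ge3$. The next result is used only in Theorems~\ref{thmA} and~\ref{thmloc} and in Corollary~\ref{coruni}.

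\begin{thm}[{\cite[Theorems~2.6, 2.8 and 2.10]{BD}}]
\label{thmBD}
Assume \eqref{ab} and \eqref{phip}, and let $F\in H^{-1}(\Omega)$. Then \eqref{nls} has a solution, and every solution satisfies $\vE(u,\Omega)\le M_0\|F\|^2_{H^{-1}(\Omega)}$, where $M_0$ depends only on $a$ and $b$. If moreover $\phi=0$, $\Re(a)\ge0$ and $\Re(a\ovl b)\ge0$, the solution is unique.
\end{thm}

\section{Geometric interpretation of the threshold}
\label{secgeo}

The number $d(a)$ has two descriptions, one for each half of the main theorem.

\medskip\noindent
\textbf{Separation.} For $a\in\A$, let
\begin{gather}
\label{zetaa}
\zeta_a=\frac{\max\{\Re(a),0\}+\vi\,\Im(a)}{d(a)}.
\end{gather}
Then $|\zeta_a|=1$, $\Re(\zeta_a)\ge0$ and $\Re(\ovl{\zeta_a}a)=d(a)$. If $0\le\ell<d(a)$, a small rotation of $\zeta_a$ gives a number $\zeta$ with
\begin{gather}
\label{zeta}
|\zeta|=1,\qquad \Re(\zeta)>0,\qquad \Re(\ovl\zeta a)>\ell.
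\end{gather}
Thus a line through the origin separates the disc of center $a$ and radius $\ell$ from the half-line $(-\infty,0)$. The test function $\zeta u$ then controls both $|\nabla u|^2$ and $|u|$.

\medskip\noindent
\textbf{Oscillation.} We also have
\begin{gather}
\label{inf}
d(a)=\inf_{\alpha>0}|a+\alpha|.
\end{gather}
When $\phi=0$, the plane wave $re^{\vi\xi\cdot x}$ corresponds to a source of modulus $\big|a+r|\xi|^2+rb\big|$. If $r\to0$ with $r|\xi|^2=\alpha$ fixed, this tends to $|a+\alpha|$. So a small wave which oscillates quickly does not feel $b$, and it can cancel a negative real part of $a$. This observation motivates the constructions of Section~\ref{secpopt}.

\section{Inequalities for spatial localization}
\label{secine}

The first result is a local vanishing criterion, valid up to the threshold.

\begin{thm}
\label{thmvan}
Let $(a,b)\in\C^2$ and $0\le\ell<d(a)$. There is $c_0>0$, depending only on $N$, $a$, $b$, $\ell$, $p_0$ and $\|\phi_1\|_{L^\infty+L^{p_0}}$, with the following property. Let $u$ be a solution of \eqref{nls}, $x_0\in\R^N$ and $R\in(0,1]$. If
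\begin{gather*}
|F|\le\ell \text{ in } B(x_0,R)\qquad\text{and}\qquad\vE\big(u,B(x_0,R)\big)\le c_0R^{N+2},
\end{gather*}
then $u=0$ in $B(x_0,\frac R2)$.
\end{thm}

The second one does not use the equation. The function $k$ below is non-negative, and it is small compared with $|u|$ only where $F$ is close to $d\zeta\frac u{|u|}$.

\begin{thm}
\label{thmshell}
For each $d>0$ there are $\eta=\eta(N,d)>0$ and $C=C(N,d)$ with the following property. Let $u\in H^1(\R^N)$, $|\zeta|=1$ and $F=f_0+\Div f$, where $f_0\in L^2(\R^N)$ and $f\in L^2(\R^N;\C^N)$. Let $\Sigma=\{t<|x|<t+w\}$ with $0<w\le1\le t$. Assume that $|F|\le d$ in $\Sigma$, and set $k=d|u|-\Re(\ovl\zeta F\ovl u)$. If
\begin{gather}
\label{good}
\int_\Sigma\big(|f_0|^2+|f|^2+k\big)\d x\le\eta\,w^{N+2},
\end{gather}
then
\begin{gather}
\label{poinc}
\int_\Sigma|u|^2\d x\le Cw^2\int_\Sigma\big(|\nabla u|^2+k\big)\d x.
\end{gather}
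\end{thm}

\section{Compactly supported solutions}
\label{seccom}

\begin{thm}[\textbf{Optimal threshold}]
\label{thmmain}
Let $N\ge1$ and $(a,b)\in\C^2$.
\begin{enumerate}
\item
\label{main1}
Let $\Omega$ be any open set, let $\phi$ satisfy \eqref{phi} and let $F\in H^{-1}(\Omega)+L^\infty(\Omega)$. If $|F|\le\ell$ outside a ball, where $0\le\ell<d(a)$, then the support of every solution of \eqref{nls} is a compact subset of $\R^N$.
\end{enumerate}
Now let $\Omega=\R^N$ and $\phi\in L^\infty(\R^N;\R)$, for instance $\phi=0$.
\begin{enumerate}
\setcounter{enumi}{1}
\item
\label{main2}
If $d(a)>0$, there is $F\in H^{-1}(\R^N)\cap L^\infty(\R^N)$, with $|F|<d(a)$ almost everywhere outside a ball, for which \eqref{nls} has a solution with unbounded support.
\item
\label{main3}
For any $\ell>d(a)$, there is $F\in L^1(\R^N)$, with $|F|\le\ell$ in the whole of $\R^N$, for which \eqref{nls} has a solution with unbounded support. In particular, no positive bound is sufficient when $a\notin\A$.
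\end{enumerate}
\end{thm}

The same threshold governs the localization near a given set. The next theorem sharpens the Dirichlet case of \cite[Theorem~5.2]{BD}. The set $K$ may be unbounded and may meet $\partial\Omega$.

\begin{thm}[\textbf{Localization}]
\label{thmloc}
Assume \eqref{ab} and \eqref{phip}, and let $0\le\ell<d(a)$. There is $C=C(N,a,b,\ell)$ such that, if $K\subset\R^N$ is closed and non-empty, $F\in H^{-1}(\Omega)$, $|F|\le\ell$ in $\Omega\setminus K$ and
\begin{gather*}
\eps:=C\|F\|_{H^{-1}(\Omega)}^{\frac2{N+2}}\le1,
\end{gather*}
then every solution of \eqref{nls} is supported in $\{x;\ \dist(x,K)\le\eps\}$.
\end{thm}

This is false for every $\ell>d(a)$, as the following solutions show when they are placed away from $K$ and $r\to0$.

\begin{prop}
\label{propbump}
Let $(a,b)\in\C^2$, $\phi\in L^\infty(\Omega)$ and $\ell>d(a)$. There are $r_0>0$ and a non-zero $v\in W^{2,\infty}(\R^N)$, vanishing outside $B_2$, with the following property. If $0<r\le r_0$ and $B(x_0,3r)\subset\Omega$, then $u(x)=r^2v\big(\frac{x-x_0}r\big)$ solves \eqref{nls} for a source $F$ such that $|F|\le\ell$ in $\Omega$ and $\supp F\subset\supp u$.
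\end{prop}

Solutions of this kind also show that the uniqueness condition of B\'egout and D\'iaz is necessary.

\begin{cor}[\textbf{Range of uniqueness}]
\label{coruni}
Let $\Omega=\R^N$ and $\phi=0$, and assume \eqref{ab}. The solution of \eqref{nls} is unique for every $F\in H^{-1}(\R^N)$ if, and only if, $\Re(a)\ge0$ and $\Re(a\ovl b)\ge0$.
\end{cor}

We turn to the critical case. In the rest of this section, $\Omega=\R^N$, $a\in\A$, $b\in\C$ and $0\le\phi\in L^\infty(\R^N)$.

\begin{defi}
A \emph{gap} is a non-increasing function $g:(0,\infty)\to(0,\infty)$ which tends to $0$ at infinity. It is \emph{sufficient} if all solutions of \eqref{nls} have compact support whenever
\begin{gather}
\label{gap}
F\in H^{-1}(\R^N)\qquad\text{and}\qquad|F(x)|\le d(a)-g(|x|) \ \text{ outside some ball.}
\end{gather}
\end{defi}

\begin{thm}[\textbf{Critical rates}]
\label{thmrate}
Let $\gamma,\sigma>0$.
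\begin{enumerate}
\item
\label{rate1}
If $\Re(a)>0$, the gap $\exp(-\gamma t^\sigma)$ is sufficient if, and only if, $\sigma\le\nu$.
\item
\label{rate2}
If $\Re(a)=0$ and $\Im(b)=0$, the gap $\gamma t^{-\sigma}$ is sufficient if, and only if, $\sigma\le2\nu$.
\item
\label{rate3}
If $\Re(a)=0$ and $\Im(a)\Im(b)>0$, the gap $\gamma t^{-\sigma}$ is sufficient for $\sigma<4$ and is not for $\sigma>4$.
\item
\label{rate4}
If $\Re(a)=0$ and $\Im(a)\Im(b)<0$, no gap is sufficient.
\end{enumerate}
\end{thm}

\begin{prop}
\label{proprate}
Let $\Re(a)<0$ and $g(t)=\gamma t^{-\sigma}$, with $\gamma,\sigma>0$.
\begin{enumerate}
\item
The gap $g$ is sufficient if $\Im(b)=0$ and $\sigma\le\nu$, or if $\Im(a)\Im(b)>0$ and $\sigma<2$.
\item
It is not sufficient if $\Im(a)\Im(b)\le0$ and $\sigma>1+\frac N2$, or if $\Im(a)\Im(b)>0$ and $\sigma>\max\{2,1+\frac N2\}$.
\end{enumerate}
\end{prop}

\begin{rmk}
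\label{rmkrate}
\leavevmode
\begin{enumerate}
\item
\label{rmkrate1}
The proofs of sufficiency use only that $\phi\ge0$. The counterexamples use only that $\phi$ is real and bounded. In each of them, $F$ and $u$ are bounded and $u$ does not depend on $\phi$.
\item
The exponents in Proposition~\ref{proprate} agree if $\Im(b)=0$ and $N=1$, and if $\Im(a)\Im(b)>0$ and $N\le2$. In the other cases with $\Re(a)<0$, we do not know the critical rate. The borderline values $\sigma=4$ in Theorem~\ref{thmrate}.\ref{rate3} and $\sigma=2$ in Proposition~\ref{proprate} (when $\Im(a)\Im(b)>0$) are not decided here.
\item
If $\operatorname{ess\,lim\,sup}_{|x|\to\infty}|F(x)|>|a|$, no solution has compact support. When $\Re(a)<0$ and this limit lies between $d(a)$ and $|a|$, solutions of both kinds may coexist: if $\ell\le|a|$ in Theorem~\ref{thmmain}.\ref{main3}, then $u=0$ is also a solution.
\end{enumerate}
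\end{rmk}

\section{Inequalities for spatial localization: the proofs}
\label{secpine}

Let $u$ be a solution and suppose that $F$ is bounded in an open set $G\subset\R^N$. Let $\chi$ be a real Lipschitz function with compact support in $G$. The test functions $\chi u$ and $\vi\chi u$ give
\begin{gather}
\label{ident}
\int\chi\Big(|\nabla u|^2+a|u|+(b+\phi)|u|^2-F\ovl u\Big)\d x=-\int\ovl u\,\nabla u\cdot\nabla\chi\,\d x.
\end{gather}
Since $u\in H^1\cap L^1$, truncation extends \eqref{ident} to bounded Lipschitz functions $\chi$ supported in $G$. We shall also let a radial $\chi$ tend to a function with a jump of size at most $1$ on a sphere. For almost every radius, this adds to the right-hand side a term bounded by the integral of $|u||\nabla u|$ over that sphere.

For a function $v$ of class $H^1$, we set
\begin{gather*}
D_v(\rho)=\int_{\vsS_\rho}\big(|\nabla v|^2+|v|\big)\d S,\qquad J_v(\rho)=\int_{\vsS_\rho}|v||\nabla v|\,\d S,
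\end{gather*}
where $\d S$ is the counting measure if $N=1$.

\begin{lem}
\label{lemsph}
There is $c=c(N)>0$ such that $D_v(\rho)\ge c\min\{1,J_v(\rho)\}^{1/\nu}$ for almost every $\rho\ge\frac12$.
\end{lem}

\begin{proof}
Let $D=D_v(\rho)$. It is enough to prove that $J_v(\rho)\le CD^\nu$ when $D\le1$. If $N=1$, then $J_v(\rho)\le D^{3/2}$. If $N\ge2$, the Gagliardo-Nirenberg inequality on the unit sphere and a dilation give
\begin{gather*}
\|v\|_{L^2(\vsS_\rho)}\le C\|\nabla v\|_{L^2(\vsS_\rho)}^{\frac{N-1}{N+1}}\|v\|_{L^1(\vsS_\rho)}^{\frac2{N+1}}+C\rho^{-\frac{N-1}2}\|v\|_{L^1(\vsS_\rho)}\le CD^{\nu-\frac12}.
\end{gather*}
The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmvan}}]
Let $\zeta$ satisfy \eqref{zeta} and set $\delta=\frac12\min\{\Re(\zeta),\Re(\ovl\zeta a)-\ell\}\in(0,\frac12]$. For $x\in B_1$, let
\begin{gather*}
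v(x)=R^{-2}u(x_0+Rx),\qquad W(x)=R^2\big(|b|+|\phi_1(x_0+Rx)|\big).
\end{gather*}
Let $E(\rho)=\vE(v,B_\rho)$, so that $E(1)\le c_0$. Since $R\le1$ and $p_0>\frac N2$, the norm $\|W\|_{L^{p_0}(B_1)}$ is bounded independently of $x_0$ and $R$.

In \eqref{ident}, let $\chi$ tend to the indicator function of $B(x_0,R\rho)$, multiply by $\ovl\zeta$ and take the real part. As $\Re(\ovl\zeta\phi_0)\ge0$, we get after rescaling
\begin{gather}
\label{van1}
2\delta E(\rho)\le J_v(\rho)+\int_{B_\rho}W|v|^2\d x\qquad\text{for a.e. } \rho\in(0,1).
\end{gather}
Let $p_0'$ be the conjugate exponent of $p_0$. The embedding $H^1(B_1)\hookrightarrow L^{2p_0'}(B_1)$ is compact. By H\"older's inequality, Ehrling's lemma and a dilation, there is $C_1$, with the same dependence as announced for $c_0$, such that
\begin{gather*}
\int_{B_\rho}W|v|^2\d x\le\delta\|\nabla v\|_{L^2(B_\rho)}^2+C_1\|v\|_{L^1(B_\rho)}^2\qquad\text{for } \tfrac12\le\rho\le1.
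\end{gather*}
If $c_0\le\min\{1,\delta/C_1\}$, the right-hand side is at most $\delta E(\rho)$. Then \eqref{van1} gives $\delta E\le J_v$, and Lemma~\ref{lemsph} yields
\begin{gather*}
E'=D_v\ge c(\delta E)^{1/\nu}\qquad\text{a.e. in } (\tfrac12,1).
\end{gather*}
We conclude in the usual way (see \cite{ADS} or \cite[Section~7]{BD}). If $E(\frac12)>0$, we divide by $E^{1/\nu}$ and integrate. Since $1-\frac1\nu=\frac1{N+2}$, this gives $E(1)\ge c_1\delta^{N+1}$ with $c_1=c_1(N)>0$. Choosing also $c_0<c_1\delta^{N+1}$, we must have $E(\frac12)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmshell}}]
Set $P=w^{-1}\|u\|_{L^2(\Sigma)}$ and $Q=\big(\int_\Sigma(|\nabla u|^2+k)\d x\big)^{1/2}$. We have to show that $P\le CQ$. Let $\chi$ be a radial Lipschitz function with values in $[0,1]$, equal to $0$ outside $\Sigma$ and to $1$ on the middle third $\{t+\frac w3<|x|<t+\frac{2w}3\}$, with $|\nabla\chi|\le\frac3w$. Then $v=\chi u$ belongs to $H^1_0(\Sigma)$ and $\|v\|_{H^1}\le4(P+Q)$.

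The weight $|x|^{N-1}$ varies at most by a factor $2^{N-1}$ on $\Sigma$. Hence the one-dimensional Poincar\'e inequality along the rays gives
\begin{gather}
\label{sh1}
P\le C\big(w^{-1}\|v\|_{L^2}+Q\big).
\end{gather}
Next, we split the Fourier transform of $v$ at the frequency $(\theta w)^{-1}$, as in the proof of Nash's inequality~\cite{Na}. For any $\theta>0$,
\begin{gather}
\label{sh2}
w^{-1}\|v\|_{L^2}\le\theta\|\nabla v\|_{L^2}+C\theta^{-\frac N2}w^{-1-\frac N2}\|v\|_{L^1}.
\end{gather}
Finally, the definition of $k$ gives $d\|v\|_{L^1}=\int\chi k\,\d x+\langle F,\zeta v\rangle$. By \eqref{good}, the first term is at most $\sqrt\eta\,w^{1+\frac N2}Q$ and the second is at most $\sqrt\eta\,w^{1+\frac N2}\|v\|_{H^1}$. Therefore
\begin{gather}
\label{sh3}
d\|v\|_{L^1}\le5\sqrt\eta\,w^{1+\frac N2}(P+Q).
\end{gather}
Together, \eqref{sh1}--\eqref{sh3} give $P\le CQ+C\big(\theta+\theta^{-\frac N2}\sqrt\eta\big)(P+Q)$. We choose $\theta$, and then $\eta$, so that the coefficient of $P+Q$ is at most $\frac12$.
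\end{proof}

\section{Compactly supported solutions: the proofs}
\label{secpcom}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmmain}.\ref{main1}}]
Since $\vE(u,\R^N)<\infty$, we have $\vE(u,B(x_0,1))\le c_0$ for all large $|x_0|$. Apply Theorem~\ref{thmvan} with $R=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmloc}}]
Take $\phi_1=0$ in \eqref{phi} and $C=(M_0/c_0)^{\frac1{N+2}}$. Theorem~\ref{thmBD} gives $\vE(u,\R^N)\le c_0\eps^{N+2}$. If $\eps=0$, then $u=0$. Otherwise, apply Theorem~\ref{thmvan} with $R=\eps$ at each $x_0$ such that $\dist(x_0,K)>\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of sufficiency in Theorem~\ref{thmrate} and Proposition~\ref{proprate}}]
Let $\phi\ge0$, let $F=f_0+\Div f$ satisfy \eqref{gap}, with $f_0,f\in L^2$, and let $u$ be a solution. Conjugating the equation if necessary, we assume that $\Im(a)\ge0$. Write $d=d(a)$ and, for large $|x|$,
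\begin{gather}
\label{k}
k=d|u|-\Re(\ovl{\zeta_a}F\ovl u)\ge g(|x|)\,|u|.
\end{gather}
Note that $k\le2d|u|$, so that $k$ is integrable at infinity. Define
\begin{gather*}
(\tau,\beta)=
\begin{cases}
(0,0),&\text{if } \Re(a)>0,\\
(\sigma/2,\Im(b)),&\text{if } \Re(a)=0,\\
(\sigma,\Im(b)),&\text{if } \Re(a)<0.
\end{cases}
\end{gather*}
In each case to be proved, either $\beta=0$ and $\tau\le\nu$, or $\beta>0$ and $\tau<2$. For large $t$, set
\begin{gather*}
E(t)=\int_{|x|>t}\big(|x|^{-\tau}|\nabla u|^2+k+\beta|u|^2\big)\d x.
\end{gather*}
This function is absolutely continuous, non-increasing, and tends to $0$. By \eqref{k}, it is enough to show that it vanishes for some $t$. We proceed in four steps.

\medskip\noindent
\textbf{Step 1.} \emph{For almost every large $t$,}
\begin{gather}
\label{st1}
E(t)\le CJ_u(t)+C\int_{|x|>t}|x|^{-\tau}|u|^2\d x.
\end{gather}
In \eqref{ident}, let $\chi$ tend to the indicator function of $\{|x|>t\}$, multiply by $\ovl{\zeta_a}$ and take the real part. If $\Re(a)>0$, then $\Re(\zeta_a)>0$ and \eqref{st1} follows. If $\Re(a)\le0$, then $\zeta_a=\vi$ and $k=d|u|-\Im(F\ovl u)$, and we get
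\begin{gather}
\label{st1a}
\int_{|x|>t}\big(k+\beta|u|^2\big)\d x\le J_u(t).
\end{gather}
To recover the gradient, take the real part of \eqref{ident} with $\chi$ tending to $|x|^{-\tau}\mathbf 1_{\{|x|>t\}}$. The derivative of the weight contributes at most $\tau|x|^{-\tau}|u||\nabla u|$ to the integrand. By Young's inequality,
\begin{gather}
\label{st1b}
\frac12\int_{|x|>t}|x|^{-\tau}|\nabla u|^2\d x\le J_u(t)+\int_{|x|>t}|x|^{-\tau}\Big(|\Re(a)||u|+|\Re(F\ovl u)|+C|u|^2\Big)\d x.
\end{gather}
By \eqref{k}, we have $|u|\le k/g$ and
\begin{gather*}
\big(\Re(F\ovl u)\big)^2\le d^2|u|^2-\big(\Im(F\ovl u)\big)^2\le2d|u|k\le2dk^2/g.
\end{gather*}
The choice of $\tau$ therefore gives $|x|^{-\tau}\big(|\Re(a)||u|+|\Re(F\ovl u)|\big)\le Ck$. Now \eqref{st1} follows from \eqref{st1a} and \eqref{st1b}.

\medskip\noindent
\textbf{Step 2.} \emph{For almost every large $t$,}
\begin{gather}
\label{st2}
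E(t)\le CJ_u(t).
\end{gather}
Let $\omega(t)=\int_{|x|>t}(|f_0|^2+|f|^2+k)\d x$, which tends to $0$. Fix $w\in(0,1]$. When $\omega(t)\le\eta w^{N+2}$, all the shells $\{t+jw<|x|<t+(j+1)w\}$, $j\ge0$, satisfy \eqref{good}. On each of them, $|x|^{-\tau}$ is at most $1$ and varies at most by a factor $2^\tau$. Summing \eqref{poinc} with this weight, we obtain
\begin{gather*}
\int_{|x|>t}|x|^{-\tau}|u|^2\d x\le Cw^2E(t),
\end{gather*}
with $C$ independent of $w$. For a small enough $w$, the last term of \eqref{st1} is absorbed by the left-hand side.

\medskip\noindent
\textbf{Step 3.} \emph{As $t\to\infty$,}
\begin{gather}
\label{st3}
E(t)=o\big(g(t+1)^{N+2}\big).
\end{gather}
If $\beta>0$ and $\tau<2$, then $-E'(t)\ge2\sqrt\beta\,t^{-\tau/2}J_u(t)\ge ct^{-\tau/2}E(t)$. Thus $E(t)\le C\exp(-ct^{1-\tau/2})$, which gives \eqref{st3} because $g$ is a power.

Now let $\beta=0$ and $\tau\le\nu$. Fix $L\ge1$. For large $R$, divide $\{R<|x|<2R\}$ into $m=\lceil LR^\nu\rceil$ shells of width $w=R/m\le1$. Since $\nu(N+1)=N+2$,
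\begin{gather*}
m\,w^{N+2}=R^{N+2}m^{-(N+1)}\ge(2L)^{-(N+1)}.
\end{gather*}
The number of shells on which \eqref{good} fails is thus at most
\begin{gather*}
\frac{\omega(R)}{\eta w^{N+2}}\le\frac{(2L)^{N+1}\omega(R)}\eta\,m\le\frac m2,
\end{gather*}
for $R$ larger than some $R_L$. If $\Sigma=\{s<|x|<s+w\}$ is one of the other shells, \eqref{st2} and \eqref{poinc} give
\begin{gather*}
wE(s+w)\le C\int_\Sigma|u||\nabla u|\,\d x\le Cw\int_\Sigma\big(|\nabla u|^2+k\big)\d x\le CwR^\tau\big(E(s)-E(s+w)\big).
\end{gather*}
Hence $E(s+w)\le\exp(-cR^{-\tau})E(s)$. There are at least $\frac m2$ such shells and $E$ is non-increasing, so
\begin{gather*}
E(2R)\le\exp\big(-cLR^{\nu-\tau}\big)E(R)\qquad\text{for } R\ge R_L.
\end{gather*}
Here $c$ does not depend on $L$, and $L$ is arbitrary. If $\Re(a)>0$, then $\tau=0$, and $E(t)=O(\exp(-\Lambda t^\nu))$ for every $\Lambda>0$. If $\Re(a)\le0$, then $E(2R)\le e^{-cL}E(R)$ for $R\ge R_L$, so that $E$ decays faster than any power. In both cases, \eqref{st3} holds.

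\medskip\noindent
\textbf{Step 4.} \emph{Conclusion.} For large $t$ we have $t^{-\tau}\ge cg(t)$. By \eqref{k}, Lemma~\ref{lemsph} and \eqref{st2},
\begin{gather*}
-E'(t)\ge c\,g(t)D_u(t)\ge c\,g(t)E(t)^{1/\nu}
\end{gather*}
for almost every large $t$. If $E$ never vanished, an integration over $(t,t+1)$ would give $E(t)^{\frac1{N+2}}\ge c\,g(t+1)$ for all large $t$. This contradicts \eqref{st3}.
\end{proof}

\section{Optimality: the proofs}
\label{secpopt}

In this section $\phi$ is bounded, $d=d(a)$ and, after conjugation, $\Im(a)\ge0$. In each example we choose $u\in W^{2,\infty}_\loc\cap H^1\cap L^1$, we set $U=u/|u|$ where $u\neq0$ and $U=0$ elsewhere, and we define $F$ by \eqref{nls}. Then $F=0$ almost everywhere on $\{u=0\}$. On $\{u\neq0\}$,
\begin{gather}
\label{Z}
|F|^2=|a-Z|^2=|a|^2-2\Re(\ovl aZ)+|Z|^2,\qquad\text{where } Z=\ovl U\Delta u-(b+\phi)|u|.
\end{gather}
We shall use the following formula several times. If $y\in\R^n$, $q=1-|y|^2/w^2>0$ and $\lambda\in\C$, then
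\begin{gather}
\label{lap}
\Delta_y\,q^\lambda=w^{-2}q^{\lambda-2}\big(4\lambda(\lambda-1)(1-q)-2n\lambda q\big).
\end{gather}

\begin{proof}[\textbf{Proof of Proposition~\ref{propbump} and of Theorem~\ref{thmmain}.\ref{main3}}]
By \eqref{inf}, there is $\alpha>0$ with $|a+\alpha|<\ell$. For $\mu\ge1$ and $t=|x|\in(1,2)$, set
\begin{gather*}
q=(t-1)(2-t),\qquad V=\Big(\frac{t-1}{2-t}\Big)^{\vi\mu},\qquad v=\alpha\mu^{-2}q^2V,
\end{gather*}
and let $v=0$ elsewhere. Since $V'=\vi\mu V/q$, we have
\begin{gather*}
v'=\alpha\mu^{-2}q\,(2q'+\vi\mu)V,\qquad v''=\alpha\mu^{-2}\big((q^2)''+3\vi\mu q'-\mu^2\big)V.
\end{gather*}
So $v\in W^{2,\infty}(\R^N)$, and $\ovl V\Delta v=-\alpha+O(\mu^{-1})$ uniformly on the annulus. Fix $\mu$ so large that $\sup|a-\ovl V\Delta v|<\ell$ there. For $u(x)=r^2v(\frac{x-x_0}r)$, the quantity $\ovl U\Delta u$ takes the same values as $\ovl V\Delta v$, while $(b+\phi)|u|=O(r^2)$. By \eqref{Z}, $|F|\le\ell$ for small $r$. This proves the proposition.

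For Theorem~\ref{thmmain}.\ref{main3}, add the solutions with $r=2^{-j}$ and $x_0=(j,0,\dots,0)$, for all large integers $j$. Their supports are disjoint and have finite total measure, so the sum has the required properties.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{coruni}}]
Sufficiency is part of Theorem~\ref{thmBD}. Conversely, it is enough to find a non-zero solution whose source has compact support and satisfies $|F|\le|a|$, because $(u,U)=(0,F/a)$ is then a second solution. If $\Re(a)<0$, Proposition~\ref{propbump} applies with $\ell=|a|$.

Let $\Re(a)\ge0$ and $\Re(a\ovl b)<0$. Take $u=\eps q^4$ in $B_w$, with $q=1-|x|^2/w^2$, and $u=0$ elsewhere. By \eqref{lap},
\begin{gather*}
\Delta q^4=w^{-2}q^2\big(48-(48+8N)q\big)\ge-C(N)w^{-2}q^4.
\end{gather*}
For a fixed large $w$, we thus have $\Re(\ovl aZ)\ge c\eps q^4$ and $|Z|^2\le C\eps^2q^4$. By \eqref{Z}, $|F|\le|a|$ for small $\eps>0$.
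\end{proof}

It remains to construct the critical examples. From now on $\phi$ is real. We fix a smooth function $\chi$ on $\R$ which vanishes on $(-\infty,1]$, is positive on $(1,\infty)$ and equals $1$ on $[2,\infty)$. Given $p>0$, we set $\Theta(s)=\frac{s^{1+p}}{1+p}$. We write $x=(s,y)\in\R\times\R^n$, with $n=N-1$, and define the tube
\begin{gather}
\label{tube}
T=\big\{s>1,\ |y|<s^{-p}\big\},\qquad q=1-s^{2p}|y|^2.
\end{gather}
If $N=1$, this means that $T=(1,\infty)$ and $q=1$.

\begin{lem}
\label{lemtube}
If $p>\frac1{N+1}$, then $U_0=e^{-\vi\Theta(s)}\mathbf 1_T$ belongs to $H^{-1}(\R^N)$.
\end{lem}

\begin{proof}
For $s>1$, let $G(s,y)=\int_s^\infty U_0(s',y)\d s'$, as an improper integral if $N=1$. Then $G=0$ outside $T$. In $T$, the integration is over an interval starting at $s$, on which $\Theta'$ is increasing and at least $s^p$. An integration by parts gives $|G|\le Cs^{-p}$. Consequently,
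\begin{gather*}
\int_T|G|^2\d x\le C\int_1^\infty s^{-(N+1)p}\d s<\infty.
\end{gather*}
The result follows from $U_0=-\partial_s(\chi G)+\chi'G+(1-\chi)U_0$.
\end{proof}

\begin{proof}[\textbf{Proof of the negative statements of Theorem~\ref{thmrate}}]
We first describe the construction common to Cases~\ref{rate1}--\ref{rate3}.

\medskip\noindent
\textbf{Step 1.} \emph{Waves in a tube.} Let $p>\frac1{N+1}$. With the notation \eqref{tube}, set
\begin{gather*}
u=\chi(s)A(s)e^{-\vi\Theta(s)}q^{\lambda(s)} \ \text{ in } T,\qquad \lambda(s)=2+\vi\kappa s^{-1-p},
\end{gather*}
and $u=0$ elsewhere. Here $\kappa\ge0$, and either $A=e^{-\Lambda\Theta}$ with $\Lambda>0$, or $A=s^{-m}$ with $m>3p+1$.

Both $u$ and $\nabla u$ vanish on $\partial T$, and the second derivatives of $u$ are bounded on bounded subsets of $T$. Hence $u\in W^{2,\infty}_\loc(\R^N)$. Since $|u|+|\nabla u|\le CAs^p$, we have $u\in H^1\cap L^1\cap L^\infty$. Moreover, $|U-U_0|\le\kappa s^{-1-p}|\ln q|$ in $T$, and this function belongs to $L^2(T)$. By Lemma~\ref{lemtube}, $U\in H^{-1}(\R^N)$, and so $F\in H^{-1}(\R^N)$.

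For $s>2$, write $u=e^\Psi$ with $\Psi=\ln A-\vi\Theta+\lambda\ln q$. By \eqref{lap},
\begin{gather}
\label{laptube}
\ovl U\Delta u=A\Big[(q\Psi_s)^2+q^2\Psi_{ss}+s^{2p}\big(4\lambda(\lambda-1)(1-q)-2n\lambda q\big)\Big].
\end{gather}
We shall use that $q_s=-2p(1-q)/s$, that $q_{ss}=O(s^{-2})$ and that $q\ln q$ is bounded. All the remainders below are uniform in $T$ as $s\to\infty$. Note also that $s\le|x|\le s+1$ in $T$.

\medskip\noindent
\textbf{Step 2.} \emph{Case~\ref{rate1}.} Let $\Re(a)>0$ and $\sigma>\nu$. Choose $p$ with $\nu<1+p<\sigma$, and take $\kappa=0$ and $A=e^{-\Lambda\Theta}$. Then $q\Psi_s=-(\Lambda+\vi)s^pq+O(s^{-1})$ and $q^2\Psi_{ss}=O(s^{p-1})$. By \eqref{laptube},
\begin{gather*}
Z=As^{2p}\big[(\Lambda+\vi)^2q^2+8-(8+4n)q+o(1)\big].
\end{gather*}
Since $\Re\big(\ovl a(\Lambda+\vi)^2\big)\to+\infty$ as $\Lambda\to\infty$, we can fix $\Lambda$ such that
\begin{gather*}
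\Re\big(\ovl a(\Lambda+\vi)^2\big)q^2+\Re(a)\big(8-(8+4n)q\big)\ge4\Re(a)\qquad\text{for all } q\in[0,1].
\end{gather*}
For large $s$, it follows that $\Re(\ovl aZ)\ge cAs^{2p}$, whereas $|Z|^2=o(As^{2p})$. Now \eqref{Z}, with $|a|=d$, gives
\begin{gather*}
|F|\le d-A(s)\le d-\exp(-\Lambda|x|^{1+p})\le d-\exp(-\gamma|x|^\sigma)
\end{gather*}
in $T$, for large $|x|$. As $F=0$ outside $T$, \eqref{gap} holds. The support of $u$ is $\ovl T$, which is unbounded.

\medskip\noindent
\textbf{Step 3.} \emph{Cases~\ref{rate2} and~\ref{rate3}.} Here $a=\vi d$. Choose $p$ with $2+2p<\sigma$, and such that $p>\frac1{N+1}$ in Case~\ref{rate2} and $p>1$ in Case~\ref{rate3}. This is possible since $\sigma>2\nu$ and $\sigma>4$, respectively. Take
\begin{gather*}
A=s^{-m},\qquad 3p+1<m<\sigma+p-1,\qquad\kappa=\frac pN.
\end{gather*}
Then
\begin{gather*}
q\Psi_s=-\vi s^pq-\frac{mq+4p(1-q)}s+O(s^{-2-p}),\qquad q^2\Psi_{ss}=-\vi p\,s^{p-1}q^2+O(s^{-2}).
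\end{gather*}
Since $\Im(\lambda(\lambda-1))=3\Im(\lambda)$, formula \eqref{laptube} gives
\begin{gather*}
\Im(\ovl U\Delta u)=As^{p-1}\big[(2m-p)q^2+8pq(1-q)+12\kappa(1-q)-2n\kappa q+o(1)\big].
\end{gather*}
We have $2m-p\ge5p$ and $2n\kappa\le2p$. So the bracket is at least $3pq+12\kappa(1-q)+o(1)$, which is bounded below by a positive constant for large $s$. The term $\Im(b)|u|$ vanishes in Case~\ref{rate2}, and it is $o(As^{p-1})$ in Case~\ref{rate3} because $p>1$. Hence, for large $s$,
\begin{gather*}
\Re(\ovl aZ)=d\,\Im(Z)\ge cAs^{p-1}.
\end{gather*}
On the other hand, $|Z|^2=O(A^2s^{4p})=o(As^{p-1})$, because $m>3p+1$. By \eqref{Z}, $|F|\le d-c|x|^{-(m+1-p)}$ for large $|x|$. Since $m+1-p<\sigma$, we obtain \eqref{gap}.

\medskip\noindent
\textbf{Step 4.} \emph{Case~\ref{rate4}.} Let $a=\vi d$ and $\Im(b)<0$, and let $g$ be any gap. For $w\in(0,1)$, consider
\begin{gather*}
u=w^5q^{2+\vi\kappa w^2} \ \text{ in } B(x_0,w),\qquad q=1-\frac{|x-x_0|^2}{w^2},
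\end{gather*}
extended by $0$. By \eqref{lap}, $|Z|\le Cw^3$ and
\begin{gather*}
\Im(Z)=w^5\big[12\kappa-(12+2N)\kappa q+|\Im(b)|q^2\big]\ge\kappa w^5,
\end{gather*}
provided that $\kappa>0$ is fixed small enough in terms of $N$ and $\Im(b)$. By \eqref{Z}, $|F|\le d-w^6$ for small $w$, uniformly in $x_0$. Let $w_j=2^{-j}$ for $j\ge1$. Choose $x_j\to\infty$ such that the balls $B(x_j,w_j)$ are disjoint and $g(|x|)\le w_j^6$ on the $j$-th ball. The sum of the corresponding functions is a solution with unbounded support. Its source belongs to $L^2\cap L^\infty$ and satisfies \eqref{gap}.
\end{proof}

\begin{proof}[\textbf{Proof of the negative statement of Proposition~\ref{proprate}}]
Write $a=-\alpha+\vi d$, with $\alpha>0$. Choose $p>\frac N2$ with $1+p<\sigma$, and with $p>1$ if $\Im(b)>0$. For $t=|x|$, set
\begin{gather*}
u=\alpha\,\chi(t)\,t^{-2p}e^{-\vi\Theta(t)}.
\end{gather*}
We have $|u|+|\nabla u|^2=O(t^{-2p})$, so $u\in H^1\cap L^1\cap L^\infty$. The vector field $Y=\vi\chi(t)t^{-p}e^{-\vi\Theta(t)}x/t$ belongs to $L^2$, and $U-\Div Y$ is bounded and is $O(t^{-p-1})$ at infinity. Hence $U$ and $F$ belong to $H^{-1}(\R^N)$. For $t>2$, a direct computation gives
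\begin{gather*}
\Re(a-Z)=O(t^{-2p}),\qquad\Im(a-Z)=d-\alpha(3p+1-N)t^{-p-1}+\alpha\,\Im(b)\,t^{-2p}.
\end{gather*}
Here $3p+1-N>0$ and $4p>p+1$, and the last term is either non-positive or $o(t^{-p-1})$. It follows that $|F|\le d-ct^{-p-1}$ for large $t$, which implies \eqref{gap}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmmain}.\ref{main2}}]
For every $(a,b)\in\A\times\C$, one of the two preceding proofs provides a gap $g$, a bounded source satisfying \eqref{gap}, and a solution with unbounded support.
\end{proof}

\section{Application to a Schr\"odinger-Poisson system}
\label{secSP}

Let $N\ge3$, and let $\Dr^{1,2}(\R^N)$ be the completion of $C_c^\infty(\R^N)$ for the norm $\|\nabla\cdot\|_{L^2}$. Given a coupling constant $e\ge0$, consider the system
\begin{gather}
\label{SP}
-\Delta u+a\,U+b\,u+e\,\varphi\,u=F,\qquad-\Delta\varphi=\frac e2|u|^2\qquad\text{in } \R^N.
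\end{gather}
A solution is a pair $(u,\varphi)$ such that $0\le\varphi\in\Dr^{1,2}(\R^N)$, $u$ solves \eqref{nls} with $\phi=e\varphi$, and the second equation holds in the sense of distributions. In \cite[Theorem~9.1]{BD}, the support of $u$ is shown to be compact when $N\in\{3,4\}$, \eqref{ab} holds and $F$ is small at infinity.

\begin{thm}
Let $N\ge3$, $e\ge0$, $a\in\A$ and $b\in\C$. If $F\in H^{-1}(\R^N)+L^\infty(\R^N)$ and $|F|\le\ell<d(a)$ outside a ball, then $\supp u$ is compact for every solution of \eqref{SP}. This is false for $\ell=d(a)$, even with $F\in H^{-1}(\R^N)$. Moreover, Theorem~\ref{thmrate} and Proposition~\ref{proprate} remain true for \eqref{SP}.
\end{thm}

\begin{proof}
Since $\phi=e\varphi\ge0$, the positive statements follow from Theorem~\ref{thmmain}.\ref{main1} and Section~\ref{secpcom}. For the negative ones, let $u$ be one of the critical examples of Section~\ref{secpopt}. It belongs to $L^1\cap L^\infty$ and does not depend on the potential. The Newtonian potential $\varphi=\frac e2(-\Delta)^{-1}|u|^2$ is therefore non-negative, bounded, and in $\Dr^{1,2}(\R^N)$. Define $F$ by the first equation of \eqref{SP}. The estimates of Section~\ref{secpopt}, applied with $\phi=e\varphi$, show that $F$ satisfies \eqref{gap}.
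\end{proof}

\begin{thebibliography}{9}
\addcontentsline{toc}{section}{References}

\bibitem{ADS}
S.~N. Antontsev, J.~I. D\'iaz and S.~Shmarev.
\newblock {\em Energy methods for free boundary problems}.
\newblock Birkh\"auser, Boston, 2002.

\bibitem{BD12}
P.~B\'egout and J.~I. D\'iaz.
\newblock Localizing estimates of the support of solutions of some nonlinear Schr\"odinger equations --- The stationary case.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 29(1):35--58, 2012.

\bibitem{BD24}
P.~B\'egout and J.~I. D\'iaz.
\newblock Strong stabilization of damped nonlinear Schr\"odinger equation with saturation on unbounded domains.
\newblock {\em J. Math. Anal. Appl.}, 538(1):128329, 2024.

\bibitem{BD}
P.~B\'egout and J.~I. D\'iaz.
\newblock On the compactness of the support of solitary waves of the complex saturated nonlinear Schr\"odinger equation and related problems.
\newblock {\em Phys. D}, 472:134516, 2025. arXiv:2501.07181.

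\bibitem{BDss}
P.~B\'egout and J.~I. D\'iaz.
\newblock Solutions with expanding compact support of saturated Schr\"odinger equations: self-similar solutions.
\newblock arXiv:2506.04691, 2025.

\bibitem{BBC}
Ph.~B\'enilan, H.~Brezis and M.~G. Crandall.
\newblock A semilinear equation in $L^1(\R^N)$.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 2(4):523--555, 1975.

\bibitem{Br}
H.~Brezis.
\newblock Solutions of variational inequalities, with compact support.
\newblock {\em Uspehi Mat. Nauk}, 29(2):103--108, 1974.

\bibitem{DV}
J.~I. D\'iaz and L.~V\'eron.
\newblock Local vanishing properties of solutions of elliptic and parabolic quasilinear equations.
\newblock {\em Trans. Amer. Math. Soc.}, 290(2):787--814, 1985.

\bibitem{Na}
J.~Nash.
\newblock Continuity of solutions of parabolic and elliptic equations.
\newblock {\em Amer. J. Math.}, 80:931--954, 1958.

\end{thebibliography}

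\end{document}
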